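\documentclass{article}
\usepackage{times}
\usepackage{amssymb,amsmath}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newcommand{\calK}{{\mathcal K}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\DivK}{$\ell$-\textsc{Diversity}-$k$-\textsc{Outliers}}
\newcommand{\DivMin}{$\ell$-\textsc{Diversity}-\textsc{Outliers}}

\newenvironment{proof}{\noindent{\em Proof: }\ignorespaces}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{property}{Property}

\title{Clustering with Diversity and Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to group colored points of a metric space into clusters of small
radius, each with at least $\ell$ points and no repeated color, when up to
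$k$ points may be left out. Li, Yi and Zhang gave an optimal 2-approximation
for $k=0$ and a 56-approximation when $k$ is the least number for which a
solution exists. They asked for a constant ratio for arbitrary $k$. We give a
7-approximation for all $\ell$ and $k$, and we lower the ratio 56 to 6. We
also determine how many colors it takes for outliers to make the problem
harder to approximate. With $\ell$ colors the ratio 2 is achievable for every
$k$. With $\ell+1$ colors no ratio below 3 is achievable unless
$\mathbf{P=NP}$, already for a constant $\ell$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many clustering problems restrict what a single cluster may contain. In
{\em clustering with diversity}, introduced by Li, Yi and Zhang~\cite{LYZ},
each point has a color, and each cluster must consist of at least $\ell$
points of pairwise different colors. The problem models the $\ell$-diversity
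principle for publishing data~\cite{MGKV}. The points are records and the
colors are the values of a sensitive attribute. Releasing a cluster as one
group hides the value of each member among at least $\ell$ possibilities, and
the radius of the cluster measures the precision that is lost.

When all points must be clustered, the maximum radius can be approximated
within a factor of 2, and this is optimal unless $\mathbf{P=NP}$~\cite{LYZ}.
There are two reasons to withhold some records as {\em outliers}. One color
may be so frequent that no solution exists otherwise, and a few remote points
may force a large radius. Li et al.\ dealt with the first situation, giving a
56-approximation for the case where as few points as possible are withheld.
They left open whether a constant ratio is possible for an arbitrary number
of outliers. As far as we know, the ratio 56 has not been improved and the
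question has not been answered.

\paragraph{Constrained clustering with outliers and other related work.}
Outliers were introduced into $k$-center by Charikar et al.~\cite{CKMN}.
Constant ratios are known when outliers are combined with lower bounds on the
cluster sizes~\cite{AFK,AS,RS}, with upper bounds~\cite{CK}, or with
both~\cite{DHHL}. These constraints concern only the number of points in a
cluster. Goyal and Jaiswal~\cite{GJ} obtain the ratio 2 for many constrained
problems with outliers, including color constraints, in time exponential in
the number of clusters. In our setting that number can be linear in the input
size. Arutyunova et al.~\cite{AFH} use outliers to obtain clusters with
prescribed color proportions. There the composition of a cluster is fixed in
advance, whereas here each cluster may choose its own colors.

Our rounding step is borrowed from capacitated $k$-center. Khuller and
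Sussmann~\cite{KS} select well-separated centers, join them in a tree, and
pass the leftover demand towards the root. Cygan et al.~\cite{CHK} and An et
al.~\cite{ABC} round linear programs along such trees, one connected
component at a time. A tree of balls also underlies the 56-approximation
of~\cite{LYZ}.

\paragraph{Our results.}
Let $V$ be a set of $n$ points with a metric $d$, partitioned into color
classes $V_1,V_2,\ldots$. A set is {\em polychromatic} if its points have
different colors. A {\em clustering} is a family of disjoint polychromatic
sets, each with at least $\ell$ points and each with a center in $V$. Its
{\em radius} is the largest distance from a point to the center of its
cluster. Its {\em outliers} are the points that lie in no cluster.

\begin{definition}[\DivK]
Given $V$, $\ell$ and $k$, find a clustering of minimum radius among those
with at most $k$ outliers. The special case in which $k$ is the least number
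for which such a clustering exists is called \DivMin.
\end{definition}

Our first result (Section~\ref{sec:algorithm}) is a 7-approximation for
\DivK, which answers the question of~\cite{LYZ}. The algorithm chooses its
centers without looking at $k$. For a given $R$, it finds one list of centers
that can serve, within distance $7R$, the points of {\em any} clustering of
radius $R$. The new idea is to round the dual of the linear program for
packing clusters. Dual feasibility puts enough centers near every possible
clustering, and complementary slackness supplies each center with $\ell$
points.

Next we ask whether the ratio 2 survives the introduction of outliers
(Section~\ref{sec:lowerbound}). It does if the input has $\ell$ colors. With
one more color it does not: even \DivMin\ is then NP-hard to approximate
within any factor below 3. The previous lower bound was 2.

Finally, we give a 6-approximation for \DivMin\ (Section~\ref{sec:minimum}),
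in place of the 56-approximation of~\cite{LYZ}. For an arbitrary number of
colors we do not close the gap between 3 and these upper bounds.

A center may be any input point, and several clusters may share a center, as
with the virtual centers in the outlier algorithm of~\cite{LYZ}. If every
center is required to belong to its own cluster, moving the centers at most
doubles the ratios 7 and 6. Both results of Section~\ref{sec:lowerbound} hold
unchanged under that requirement.

\section{A 7-Approximation for \DivK}
\label{sec:algorithm}

We write $\B(v,r)=\{u\in V: d(u,v)\le r\}$, and $w(X)=\sum_{u\in X}w(u)$ for
a weight function $w$. The optimal radius $R^*$ is a distance between two
input points. All our algorithms try these distances $R$ in increasing order
and stop at the first one that yields at most $k$ outliers. To prove a ratio
$\alpha$, it therefore suffices to produce radius at most $\alpha R$ and to
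succeed when $R=R^*$.

We need two tools. The first one assigns points to given centers. Fix a list
$v_1,\ldots,v_m$ of centers, possibly with repetitions. A
{\em $\rho$-assignment} consists of numbers $x(u,i)\ge0$, equal to zero unless
$d(u,v_i)\le\rho$, such that
\[
\sum_i x(u,i)\le 1\quad\text{for all } u,
\qquad
\sum_{u\in V_c}x(u,i)\le 1\quad\text{for all } c,i .
\]
It is {\em full} if $\sum_u x(u,i)\ge\ell$ for all $i$, and its {\em value} is
$\sum_{u,i}x(u,i)$. A full integral $\rho$-assignment is a clustering of
radius at most $\rho$, and its value is the number of clustered points. Part
(b) of the next lemma is the argument behind Lemma~2 of~\cite{LYZ}.

\begin{lemma}
\label{lem:assign}
Suppose that a full $\rho$-assignment exists.
\begin{enumerate}
\item[(a)] The maximum value of a full $\rho$-assignment is attained by an
integral one, which can be found in polynomial time.
\item[(b)] If an integral $\rho$-assignment, full or not, assigns all points
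of a set $X$, then so does some full integral $\rho$-assignment.
\end{enumerate}
\end{lemma}

\begin{proof}
Build a network with an arc of capacity 1 from the source to each point. Join
$u\in V_c$ to a node $(c,i)$ whenever $d(u,v_i)\le\rho$. Join $(c,i)$ to a node
$i$ with capacity 1, and join $i$ to the sink with lower bound $\ell$. The
feasible flows are the full $\rho$-assignments, so (a) follows from the
integrality of network flows.

For (b), take a full integral assignment and one that assigns $X$. For each
color $c$ they give two matchings between $V_c$ and $\{1,\ldots,m\}$. By the
Mendelsohn--Dulmage theorem~\cite{MD}, their union contains a matching that
covers all indices covered by the first and all points covered by the second.
Together, these matchings assign $X$ and give each index at least $\ell$
colors.
\end{proof}

The second tool cuts a weight function into pieces of weight one. It is the
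tree argument of~\cite{KS}, stated in the form we need. The {\em intersection
graph} of a family of sets joins two members if they share an element.

\begin{lemma}
\label{lem:round}
Let $\calS$ be a family of balls of radius $R$ with a connected intersection
graph, and let $W$ be its union. Let $w\ge0$ be a weight function with
$w(S)\ge1$ for all $S\in\calS$, and let $m=\lfloor w(W)\rfloor$. In polynomial
time (in $n$ and $m$) one can find points $v_1,\ldots,v_m$ and numbers
$\theta(u,i)\ge0$ for $u\in W$ such that
\begin{enumerate}
\item[(i)] $\sum_u\theta(u,i)=1$ for all $i$,
\item[(ii)] $\sum_i\theta(u,i)\le w(u)$ for all $u$, and
\item[(iii)] $\theta(u,i)>0$ only if $d(u,v_i)\le5R$.
\end{enumerate}
In particular, the unused weight $w(W)-\sum_{u,i}\theta(u,i)$ is less than
$1$, and it is zero if $w(W)$ is an integer.
\end{lemma}

\begin{proof}
Select any ball as the root. Suppose some ball is disjoint from all the
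selected ones. By connectivity, there is then such a ball at distance exactly
2 from a selected ball in the intersection graph. Select it, make that ball
its parent, and repeat. In the end the selected balls are pairwise disjoint,
and every ball of $\calS$ meets one of them. The centers of a child and its
parent are within distance $4R$.

If $u\in W$ lies in a selected ball, give the weight of $u$ to that ball.
Otherwise give it to a selected ball that meets some ball containing $u$. In
both cases $u$ is within $3R$ of the center of the receiving ball.

Now process the selected balls, children before parents. Suppose $S$ holds a
total weight $h$. This includes the weight $w(S)\ge1$ lying on $S$ itself, so
we can remove $h-\lfloor h\rfloor$ units that lie on $S$. Pass them to the
parent, or discard them if $S$ is the root. Cut the rest into
$\lfloor h\rfloor$ pieces of weight 1. Each piece becomes an index $i$, where
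$v_i$ is the center of $S$ and $\theta(u,i)$ is the part of the piece lying on
$u$.

Weight received from a child lies on that child, hence within $5R$ of the
center of $S$, and it is never passed on. This proves (iii). Less than one
unit is discarded, so there are exactly $\lfloor w(W)\rfloor$ pieces.
\end{proof}

We can now describe the algorithm. Call $v\in V$ a {\em site} if $\B(v,R)$
contains at least $\ell$ colors. Let $\calK$ be the family of all
polychromatic sets of exactly $\ell$ points that lie in a ball of radius $R$.
Consider the pair of dual linear programs
\begin{align}
\max\ \sum_{K\in\calK}y_K
&\quad\text{subject to}\quad \sum_{K\ni u}y_K\le1\ \ (u\in V),\quad y\ge0,
\tag{P}\\
\min\ \pi(V)
&\quad\text{subject to}\quad \pi(K)\ge1\ \ (K\in\calK),\quad \pi\ge0.
\tag{D}
\end{align}
The program (D) has a simple separation oracle. For each site, take the
lightest point of each color in its ball, and test the $\ell$ lightest of
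these points. Hence (D) can be solved in polynomial time by the ellipsoid
method~\cite{GLS}. Its optimum is at most $n/\ell$. The program (P) is used
only in the analysis.

\begin{algorithm}[t]
\caption{Clustering for a given threshold $R$}
\label{alg:main}
Compute an optimal solution $\pi$ of (D)\;
Form the intersection graph of the balls $\B(v,R)$ around the sites\;
Apply Lemma~\ref{lem:round} with $w=\pi$ to each connected component, and let
$v_1,\ldots,v_m$ be all the centers obtained\;
Return a full integral $7R$-assignment of maximum value for
$v_1,\ldots,v_m$\;
\end{algorithm}

The procedure is given in Algorithm~\ref{alg:main}. The ball around a site
contains a member of $\calK$, so it has weight at least 1 and
Lemma~\ref{lem:round} applies. The unions of different components are
disjoint. We can therefore combine their numbers $\theta(u,i)$, extended by
zero, and (i)--(iii) hold for the whole list.

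Two things remain to be shown. The first is that we have not opened too many
centers anywhere.

\begin{lemma}
\label{lem:full}
The list $v_1,\ldots,v_m$ has a full $7R$-assignment.
\end{lemma}

\begin{proof}
Let $y$ be an optimal solution of (P). By complementary slackness,
$\pi(K)=1$ whenever $y_K>0$, and $\sum_{K\ni u}y_K=1$ whenever $\pi(u)>0$.
Define
\[
\lambda(K,i)=y_K\sum_{u\in K}\theta(u,i).
\]
Since $\theta(u,i)>0$ implies $\pi(u)>0$, we have
\[
\sum_K\lambda(K,i)=\sum_u\theta(u,i)\sum_{K\ni u}y_K=1,
\qquad
\sum_i\lambda(K,i)\le y_K\,\pi(K)=y_K .
\]
Put $x(u,i)=\sum_{K\ni u}\lambda(K,i)$. By the first relation, each index
receives a convex combination of polychromatic sets of size $\ell$. So it
receives $\ell$ in total and at most 1 of each color. By the second relation,
$\sum_i x(u,i)\le\sum_{K\ni u}y_K\le1$. Finally, if $\lambda(K,i)>0$, then
some point of $K$ is within $5R$ of $v_i$. As $K$ has diameter at most $2R$,
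all of $K$ is within $7R$ of $v_i$.
\end{proof}

The second is that we have opened enough centers everywhere. The weight
discarded in Lemma~\ref{lem:round} does no harm, because it is less than 1 in
each component and Hall's condition compares integers.

\begin{lemma}
\label{lem:dominate}
For every clustering $C_1,\ldots,C_h$ of radius at most $R$, there are
distinct indices $i_1,\ldots,i_h$ with $C_j\subseteq\B(v_{i_j},7R)$ for all
$j$.
\end{lemma}

\begin{proof}
The center of each cluster is a site, so each cluster lies in the union of one
component. Each cluster also contains a member of $\calK$, so $\pi(C_j)\ge1$.
Join $C_j$ to an index $i$ if $\theta(u,i)>0$ for some $u\in C_j$. In that
case $C_j\subseteq\B(v_i,7R)$, as in the previous proof.

Take any $a$ clusters in the same component, and let $X$ be their union. The
clusters are disjoint, so $\pi(X)\ge a$. Less than one unit of weight is unused
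in this component, and hence
\[
\sum_i\sum_{u\in X}\theta(u,i)>a-1 .
\]
Each index contributes at most 1 to this sum, so the $a$ clusters have at
least $a$ neighbors. Hall's theorem gives a matching within each component,
and different components use different indices.
\end{proof}

Let $X$ be the set of points in a clustering of radius at most $R$.
Lemma~\ref{lem:dominate} gives an integral $7R$-assignment that assigns $X$. By
Lemmas~\ref{lem:full} and~\ref{lem:assign}(b), some full integral
$7R$-assignment also assigns $X$. Thus Algorithm~\ref{alg:main} clusters at
least $|X|$ points, and it succeeds when $R=R^*$.

\begin{theorem}
\label{thm:seven}
\DivK\ has a polynomial-time $7$-approximation for all $\ell$ and $k$.
Moreover, given $R$, one can find in polynomial time a single list of centers
with the following property: the points of any clustering of radius at most
$R$ are covered by a clustering of radius at most $7R$ with these centers.
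\end{theorem}

By the second statement, the same ratio holds when the points have nonnegative
weights and the total weight of the outliers is bounded. One only has to
maximize the assigned weight in the last step, which is again a flow problem.

\section{The Lower Bound}
\label{sec:lowerbound}

We begin with the case that is no harder than the problem without outliers.
Every cluster needs $\ell$ colors, so the smallest meaningful number of colors
is $\ell$. In that case we can replace $\pi$ by an integral hitting set. The
exchange step below is that of~\cite{LYZ}, run so as to shrink a hitting set
instead of growing an independent set.

\begin{theorem}
\label{thm:two}
On inputs with $\ell$ colors, \DivK\ has a polynomial-time $2$-approximation
for every $k$.
\end{theorem}

\begin{proof}
Here every cluster has exactly one point of each color. We maintain a set $S$
that meets every member of $\calK$, starting with $S=V_1$. For a color $c$,
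consider the bipartite graph that joins points of $S\setminus V_c$ to points
of $V_c\setminus S$ within distance $2R$. If it has no matching that covers
$S\setminus V_c$, find a set $A\subseteq S\setminus V_c$ whose neighborhood
$N(A)$ is smaller than $A$, and replace $S$ by $(S\setminus A)\cup N(A)$. If
$K\in\calK$ meets $A$, its point of color $c$ lies in $S\cap V_c$ or in $N(A)$.
So the new set still meets every member of $\calK$.

Each exchange makes $S$ smaller, so after at most $n$ exchanges the matchings
exist for all colors. Each point of $S$ and its $\ell-1$ partners then form a
cluster of radius at most $2R$ around that point, and these clusters are
disjoint. A clustering of radius at most $R$ has at most $|S|$ clusters, so it
covers no more points than ours.
\end{proof}

The ratio 2 cannot be improved here, since the lower bound of~\cite{LYZ} uses
three colors, $\ell=3$ and no outliers. One additional color changes the
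picture.

\begin{theorem}
\label{thm:hard}
There is a constant $\ell$ for which it is NP-hard to approximate \DivMin\
within any factor less than $3$, even on inputs with $\ell+1$ colors. The same
therefore holds for \DivK.
\end{theorem}

We reduce from a partite version of set cover. A {\em $(T,D)$-system} has a
universe that is divided into $T$ {\em types} of $s$ elements each, and a list
of $M>s$ sets. Every set contains exactly one element of each type. Every
element lies in at least one and at most $D$ sets.

\begin{lemma}
\label{lem:cover}
There are constants $T$ and $D$ for which it is NP-hard to distinguish
$(T,D)$-systems in which $s$ sets partition the universe from those in which
no $2s$ sets cover it.
\end{lemma}

\begin{proof}
We use the standard reduction from Label Cover~\cite{LY,Feige} and check that
its output is partite. An instance of Label Cover is a $\Delta$-regular
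bipartite graph $(Y\cup Z,E)$ with a map $\phi_e:\Sigma_Y\to\Sigma_Z$ for each
edge. Labels $\alpha$ and $\beta$ on the ends of $e$ satisfy $e$ if
$\phi_e(\alpha)=\beta$. For suitable constants $\Delta$ and
$|\Sigma_Y|,|\Sigma_Z|\ge2$, it is NP-hard to distinguish instances in which
all edges can be satisfied from those in which at most a $1/128$ fraction can
be~\cite{ALMSS,Raz,Feige}.\footnote{The usual statement has constant degrees
$a$ on $Y$ and $b$ on $Z$. Take $a$ copies of each vertex of $Y$ and $b$ copies
of each vertex of $Z$, and replace each edge by all edges between the copies.
The graph becomes $ab$-regular. Choosing a random copy of each vertex shows
that the optimum is unchanged.}

The elements are the pairs $(e,\omega)$ with $e\in E$ and
$\omega\subseteq\Sigma_Z$. There is one set for each vertex and label:
\begin{align*}
S_{y,\alpha}&=\{(e,\omega): y\in e,\ \phi_e(\alpha)\in\omega\}
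&&(y\in Y,\ \alpha\in\Sigma_Y),\\
S_{z,\beta}&=\{(e,\omega): z\in e,\ \beta\notin\omega\}
&&(z\in Z,\ \beta\in\Sigma_Z).
\end{align*}
Split $E$ into $\Delta$ perfect matchings. The type of $(e,\omega)$ consists of
the matching that contains $e$ and the unordered pair
$\{\omega,\Sigma_Z\setminus\omega\}$. This gives a $(T,D)$-system with
$T=\Delta2^{|\Sigma_Z|-1}$, $D=|\Sigma_Y|+|\Sigma_Z|$ and $s=|Y|+|Z|$. A
labeling that satisfies all edges selects $s$ sets that partition the
universe.

Conversely, a cover by at most $2s$ sets gives each vertex $v$ a list
$\Lambda(v)$ of labels, with total length at most $2s$. For an edge $e=yz$, the
element $(e,\Lambda(z))$ is not covered by a set chosen at $z$. Hence
$\phi_e(\alpha)\in\Lambda(z)$ for some $\alpha\in\Lambda(y)$. Fewer than $s/4$
vertices have lists longer than 8, and they touch fewer than
$\Delta s/4=|E|/2$ edges. A random choice from the lists satisfies each of the
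other edges with probability at least $1/64$. So some labeling satisfies more
than a $1/128$ fraction of the edges.
\end{proof}

Given a $(T,D)$-system, let $L=TD$ and $\ell=L+1$. We construct a bipartite
graph whose two sides are called {\em nodes} and {\em clients}. All nodes have
the same color. The clients use $L+1$ other colors, namely the pairs
$(\tau,a)$, where $\tau$ is a type and $a\in\mathbb{Z}_D$, and one extra color
$*$. There are thus $\ell+1$ colors in all.

Each set $g$ is a node. Each element $x$, of type $\tau(x)$, gets the following
gadget. It has $D$ nodes $h_{x,j}$, $j\in\mathbb{Z}_D$, which we call the
{\em hubs} of $x$. Let $g_1,\ldots,g_f$ be the sets that contain $x$, where
$1\le f\le D$. For each $i$ and $j$ we add a client, called a {\em port}, that
is adjacent to $g_i$ and $h_{x,j}$ and has color $(\tau(x),\,i+j\bmod D)$. The
ports of a hub have different colors. For each client color that is missing
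among them, we attach to the hub a {\em leaf}, which is a client of that color
with no other neighbor. The construction gives the following.

\begin{property}
\label{prop:gadget}
Each client is adjacent to exactly one hub. Each hub is adjacent to exactly
one client of each of the $L+1$ client colors. For a hub of $x$, this client is
a leaf unless its color has the form $(\tau(x),a)$. Each set is adjacent to
exactly $L$ clients, which are ports of different colors.
\end{property}

The points of our instance are the nodes and the clients. The distance between
two points is their distance in the graph, truncated at 3.

We first count the outliers. There are $H=TsD=sL$ hubs. Put $p=H+s$. The number
of clients is $H(L+1)=pL$, and the number of nodes is $H+M>p$. A cluster has at
most one node and hence at least $L$ clients. So there are at most $p$
clusters, and at least $q=M-s$ nodes are outliers.

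This bound is attained. Keep $p$ nodes and all the clients, sort them by
color, and deal them cyclically into $p$ clusters. No color has more than $p$
of these points, so the clusters are polychromatic and have size $\ell$. Thus
$q$ is the least possible number of outliers. The count also shows that every
clustering with $q$ outliers covers all clients and has exactly $p$ clusters,
each with exactly $L$ clients.

\begin{lemma}
\label{lem:yes}
If $s$ sets partition the universe, there is a clustering with $q$ outliers and
radius $1$ in which every center belongs to its cluster.
\end{lemma}

\begin{proof}
Each of the $s$ sets forms a cluster with its $L$ ports. This takes exactly one
port from every hub, and each hub forms a cluster with its remaining $L$
clients. The outliers are the other $M-s$ sets.
\end{proof}

\begin{lemma}
\label{lem:no}
If there is a clustering with $q$ outliers and radius less than $3$, then at
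most $2s$ sets cover the universe.
\end{lemma}

\begin{proof}
The radius is at most 2. The clients within distance 2 of a node are its
neighbors. The clients within distance 2 of a client are the neighbors of the
one or two nodes adjacent to it. Every node has a port, so for each cluster $C$
we can choose a set $g(C)$ and a hub $h(C)$ that share a port, such that every
client of $C$ is adjacent to $g(C)$ or to $h(C)$.

The {\em load} of a hub $h$ is the number of clusters $C$ with $h(C)=h$. A leaf
of $h$ can only belong to one of these clusters. Since $h$ has a leaf of color
$*$, its load is at least 1. The loads of the $H$ hubs add up to $H+s$.
Therefore at most $2s$ clusters $C$ have a hub $h(C)$ of load 2 or more. Call
the sets $g(C)$ of these clusters {\em active}. We claim that the active sets
cover the universe.

Suppose that an element $x$ lies in no active set. Then
\begin{equation}
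\label{eq:load}
\text{$h(C)$ has load 1 for every cluster $C$ with $x\in g(C)$.}
\end{equation}
If $h(C)$ is a hub of $x$, then $x\in g(C)$. So every hub of $x$ has load 1. The
$D$ clusters at these hubs contain $DL$ clients, while the hubs are adjacent to
$D(L+1)$ clients. Hence some client $u$ adjacent to a hub of $x$ lies in a
cluster $C$ for which $h(C)$ is a hub of another element $x'$.

The client $u$ is not adjacent to $h(C)$, so it is a port of $g(C)$. It follows
that $x\in g(C)$ and that $u$ has a color of the form $(\tau(x),a)$. Both $x$
and $x'$ lie in $g(C)$, so their types differ. By Property~\ref{prop:gadget},
the hub $h(C)$ has a leaf with the same color as $u$. By~(\ref{eq:load}), this
leaf belongs to $C$. So $C$ is not polychromatic, a contradiction.
\end{proof}

By Lemmas~\ref{lem:yes} and~\ref{lem:no}, the optimal radius is 1 in the first
case of Lemma~\ref{lem:cover} and 3 in the second. This proves
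Theorem~\ref{thm:hard}.

\section{The Least Number of Outliers}
\label{sec:minimum}

In \DivMin\ we know in advance a set of points that must be clustered. This
allows us to round a primal solution directly, which saves one step of length
$R$.

We recall the structure of the problem from~\cite[Lemma~5]{LYZ}. Let $p$ be the
largest integer with $\sum_c\min(p,|V_c|)\ge p\ell$. Then the least number of
outliers is $q=\sum_c\max(0,|V_c|-p)$. If $p=0$ there is nothing to do, and if
$q=0$ the 2-approximation of~\cite{LYZ} applies. So assume $p,q\ge1$. A color is
{\em popular} if it has more than $p$ points. Let $z\ge1$ be the number of
popular colors, and let $\calN$ be the set of points of the other colors. The
maximality of $p$ gives $z(p+1)+|\calN|<(p+1)\ell$, that is,
\begin{equation}
\label{eq:count}
z<\ell\qquad\text{and}\qquad |\calN|<(p+1)(\ell-z).
\end{equation}

A clustering with $p'$ clusters covers at least $p'\ell$ and at most
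$\sum_c\min(p',|V_c|)$ points, so $p'\le p$. A clustering with $q$ outliers
covers $n-q=zp+|\calN|$ points. It must therefore have exactly $p$ clusters and
cover all of $\calN$. Each of its clusters has at least $\ell-z\ge1$ points of
$\calN$.

For a given $R$, form the intersection graph of the balls $\B(u,R)$ with
$u\in\calN$. Its components partition $\calN$ into sets
$\calN_1,\ldots,\calN_r$. Let $W_j$ be the union of the balls around $\calN_j$,
so that $W_1,\ldots,W_r$ are disjoint. Put
$p_j=\lfloor|\calN_j|/(\ell-z)\rfloor$. As in~\cite{LYZ}, the number of clusters
in each component is forced.

\begin{lemma}
\label{lem:forced}
In a clustering with $q$ outliers and radius at most $R$, every center lies in
some $W_j$, and exactly $p_j$ clusters have their center in $W_j$.
\end{lemma}

\begin{proof}
The center of a cluster lies in $\B(u,R)$ for each of its points $u\in\calN$,
and there are at least $\ell-z$ such points. So the center lies in some $W_j$,
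and all these points lie in $\calN_j$. Hence at most $p_j$ clusters have their
center in $W_j$. There are $p$ clusters in all, and $\sum_jp_j\le p$
by~(\ref{eq:count}). So equality holds for every $j$.
\end{proof}

Consider the following linear system. It has a variable $y_v\ge0$ for each
$v\in W_1\cup\cdots\cup W_r$, and a variable $x_{uv}\ge0$ for each such $v$ and
each $u\in\B(v,R)$.
\begin{align*}
&\sum_{u\in V_c}x_{uv}\le y_v\quad\text{for all } c,v,
&&\sum_u x_{uv}\ge\ell y_v\quad\text{for all } v,\\
&\sum_v x_{uv}\le1\quad\text{for all } u\notin\calN,
&&\sum_v x_{uv}=1\quad\text{for all } u\in\calN,\\
&\sum_{u,v}x_{uv}=n-q,
&&y(W_j)=p_j\quad\text{for all } j.
\end{align*}
When $R=R^*$ the system is feasible. Indeed, by Lemma~\ref{lem:forced} we can
let $y_v$ be the number of optimal clusters with center $v$, and let $x_{uv}$
indicate that $u$ belongs to one of them.

\begin{lemma}
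\label{lem:six}
If the system is feasible, a clustering with $q$ outliers and radius at most
$6R$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Compute a solution $(x,y)$. For $u\in\calN$ we have
$y(\B(u,R))\ge\sum_v x_{uv}=1$. So we can apply Lemma~\ref{lem:round} with
$w=y$ to each component, obtaining centers $v_1,\ldots,v_m$ and numbers
$\theta(v,i)$. Each $y(W_j)$ is an integer, so no weight is unused, and
$\sum_i\theta(v,i)=y_v$ for all $v$. Define
\[
x'(u,i)=\sum_{v:\,y_v>0}\theta(v,i)\,\frac{x_{uv}}{y_v}.
\]
If $x'(u,i)>0$, then $d(u,v_i)\le R+5R$. Since $\sum_v\theta(v,i)=1$, each index
receives at most 1 of each color and at least $\ell$ in total. Since
$x_{uv}=0$ whenever $y_v=0$, we also have $\sum_i x'(u,i)=\sum_v x_{uv}\le1$.
Thus $x'$ is a full $6R$-assignment of value $n-q$, and
Lemma~\ref{lem:assign}(a) completes the proof.
\end{proof}

\begin{theorem}
\label{thm:six}
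\DivMin\ has a polynomial-time $6$-approximation.
\end{theorem}

\section{Further Directions}

The main question left open is the exact ratio. It lies between 3 and 7 for
\DivK, and between 3 and 6 for \DivMin. We have not been able to match the
lower bound.

The second statement of Theorem~\ref{thm:seven} does hold with $3R$ if running
time is ignored. Take a largest family of disjoint members of $\calK$, and use
the centers of their balls. These members form a full $R$-assignment. Any $a$
clusters of a clustering of radius $R$ meet at least $a$ of them, since
otherwise an exchange would give a larger family. Hall's theorem then gives
Lemma~\ref{lem:dominate} with $3R$ in place of $7R$. Finding a largest family
is NP-hard, but a 3-approximation would only need some family of centers with
these two properties, and we do not know whether one can be found efficiently.

Our lower bound relies on the colors to keep a cluster from absorbing the
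surplus of its neighbors. It would be interesting to know whether a ratio
below 3 is possible when all points have different colors. Minimizing the sum
of the radii under the diversity constraint, also proposed in~\cite{LYZ}, is
not addressed by our methods.

\end{document}
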